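# A short proof of Ancona's criterion for fine regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona proved that a boundary point $y$ of a bounded Lipschitz domain $\Omega$ is finely regular for $\Delta-V$, where $0\le V\le a\operatorname{dist}(\cdot,\partial\Omega)^{-2}$, if and only if $\int_\Omega G(x_0,\cdot)\,V K_y<\infty$. We give a short proof. The difficult implication follows by splitting one Green potential into two parts: one is absorbed, and the other is bounded by Hardy's inequality. No boundary estimate for $\Delta-V$ is used, and the proof covers all nonnegative, locally bounded, form-bounded potentials.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $G$ be the Green function of $-\Delta$ in $\Omega$, and write $GF(x)=\int_\Omega G(x,z)F(z)\,dz$. Fix $x_0\in\Omega$ and $y\in\partial\Omega$, and set
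$$g=G(x_0,\cdot),\qquad h=K_y,$$
where $K_y$ is the Martin kernel of the Laplacian with pole $y$, normalized by $K_y(x_0)=1$.

Let $V\ge0$ be a locally bounded Borel function on $\Omega$. A *solution* is a continuous weak solution of $\Delta u=Vu$ in $\Omega$. A function *vanishes* on a subset of $\partial\Omega$ if it tends to $0$ at each point of that subset. The point $y$ is *finely regular* if the greatest solution below $h$ is positive, that is, if there is a solution $u$ with $0<u\le h$.

When $V\le a\delta^{-2}$, one writes $K_y^V$ for the unique positive solution that vanishes on $\partial\Omega\setminus\{y\}$ and equals $1$ at $x_0$ (see [3]).

**Theorem 1 (Ancona [4, Theorem 1.1]).** *If $0\le V\le a\delta^{-2}$ for some constant $a$, the following are equivalent:*

- (i) *$y$ is finely regular;*
- (ii) $\int_\Omega gVK_y^V\,dx<\infty$;
- (iii) $\int_\Omega gVh\,dx<\infty$.

### Previous work

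The equivalence of (i) and (iii) was posed as a question, for smooth domains, by Véron and Yarur [12]. The only proof of Theorem 1 that I know is Ancona's; the later papers [5] and [11] quote his result.

The long part of that proof is (i)⇒(iii). It uses:

1. the boundary Harnack principle for $\Delta-V$, derived from the theory of elliptic operators on negatively curved manifolds [3];
2. a comparison of $K_y$ and $K_y^V$ in nontangential regions [4, §3];
3. an integral inequality for reduced functions [4, Lemma 5.1];
4. a local integral comparison between harmonic functions and solutions [4, Proposition 5.4];
5. a summation over a Whitney covering of the punctured boundary.

### What is new

The proof below needs none of these five steps. Its only boundary estimates concern the Laplacian, and they enter (i)⇒(iii) through one lemma in which $V$ does not appear. The implication then follows from a single pointwise inequality, (6) below.

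The proof also gives a more general theorem. Hardy's inequality in a bounded Lipschitz domain [10] states that $\int\varphi^2\delta^{-2}\le C_\Omega\int|\nabla\varphi|^2$ for $\varphi\in H_0^1(\Omega)$. So the potentials of Theorem 1 satisfy, with $A=aC_\Omega$,
$$\int_\Omega V\varphi^2\,dx\le A\int_\Omega|\nabla\varphi|^2\,dx\qquad\text{for all }\varphi\in H^1_0(\Omega).\tag{1}$$

**Theorem 2.** *Let $V\ge0$ be locally bounded and satisfy (1) for some $A<\infty$. Then (i) and (iii) are equivalent to each other and to:*

- (ii′) *some positive solution $v$ that vanishes on $\partial\Omega\setminus\{y\}$ satisfies $\int_\Omega gVv\,dx<\infty$.*

Theorem 2 contains Theorem 1, because in that setting the positive solutions vanishing on $\partial\Omega\setminus\{y\}$ are the positive multiples of $K_y^V$. The existence and uniqueness of $K_y^V$, which are needed to state (ii), are used for nothing else.

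### Classical tools

We use two standard facts about harmonic functions in a bounded Lipschitz domain.

**(M) The Martin kernel** (Hunt and Wheeden [9]). We have $h(x)=\lim_{z\to y}G(x,z)/g(z)$. The nonnegative harmonic functions that vanish on $\partial\Omega\setminus\{y\}$ are exactly the nonnegative multiples of $h$.

**(BH) The boundary Harnack principle** (Ancona, Dahlberg, Wu; see [2], and [1] for this scale-invariant form). There are $r_0>0$, $\kappa\in(0,1)$ and $C_0\ge1$ with the following property. Let $\xi\in\partial\Omega$ and $0<r\le r_0$. If $v,w$ are positive and harmonic in $\Omega\cap B(\xi,r)$ and vanish on $\partial\Omega\cap B(\xi,r)$, then
$$\frac{v(p)}{w(p)}\le C_0\,\frac{v(q)}{w(q)}\qquad\text{for }p,q\in\Omega\cap B(\xi,\kappa r).$$

We also use interior elliptic estimates, the maximum principle, the Dirichlet problem and the Riesz decomposition (see [6] for the potential theory). Recall that for locally bounded $F\ge0$, if $GF$ is finite at one point, then it is finite and continuous everywhere, satisfies $-\Delta GF=F$, and has no positive harmonic minorant.

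From now on we take $y=0$, write $d=\operatorname{diam}\Omega$, and decrease $r_0$ so that $r_0<\delta(x_0)$.

## 2. A lemma on the Laplacian

Put
$$\rho=\min(1,g/h),\qquad \theta_0=\kappa r_0/d<1.$$

**Lemma.** *For each $\theta\in(0,\theta_0]$ there is a constant $C_\theta$ such that, for all $x,z\in\Omega$,*
$$G(x,z)\le C_0\,h(x)g(z)\qquad\text{if }|z|<\theta|x|,\tag{2}$$
$$\rho(x)\le C_\theta\,\rho(z)\qquad\text{if }|z|\ge\theta|x|.\tag{3}$$

*Proof of (2).* Apply (BH) to $G(x,\cdot)$ and $g$ in $B(0,r_0|x|/d)$, a ball that contains neither $x$ nor $x_0$. This gives $G(x,z)/g(z)\le C_0\,G(x,q)/g(q)$ for all $q\in\Omega$ near $0$. Let $q\to0$ and use (M).

*Proof of (3).* We use a Harnack chain to reach the sphere $|z|=\theta|x|$, and the minimum principle outside that sphere.

Let $\eta=\kappa/6$. There is $C_1\ge1$ such that
$$\rho(p)\le C_1\rho(q)\qquad\text{if }p,q\in\Omega,\quad |p|<r_0/2,\quad |p-q|<\eta|p|.\tag{4}$$
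Indeed, if $\delta(p)\ge2\eta|p|$, apply Harnack's inequality to $g$ and $h$ in $B(p,2\eta|p|)$. Otherwise, let $\xi$ be a boundary point nearest to $p$. Then $B(\xi,|p|/2)$ contains neither $0$ nor $x_0$, and $p,q\in B(\xi,\kappa|p|/2)$, so (BH) applies to $g$ and $h$.

In suitable coordinates, $\Omega$ coincides in some ball $B(0,R)$, $R\le r_0/2$, with a Lipschitz epigraph $\{x_N>\psi(x')\}$. The map $(x',x_N)\mapsto(x',x_N-\psi(x'))$ fixes $0$, takes the epigraph onto a half-space, and is $L$-bi-Lipschitz for some $L\ge1$.

Suppose $|x|<R/L^2$ and $|z|=\theta|x|$. Join the images of $x$ and $z$ in the half-space by a radial segment and a circular arc centred at $0$. The preimage is a path in $\Omega$ of length at most $5L^2|x|$, whose points $p$ satisfy $\theta|x|/L^2\le|p|<R$. Applying (4) at most $1+5L^4/(\eta\theta)$ times along it gives $\rho(x)\le C_\theta\rho(z)$, with $C_\theta$ independent of $x$ and $z$.

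For such an $x$, the superharmonic function
$$\min(g,h)-C_\theta^{-1}\rho(x)\,h$$
is therefore nonnegative on $\Omega\cap\partial B(0,\theta|x|)$. It also vanishes on $\partial\Omega\setminus\{0\}$. By the minimum principle it is nonnegative on $\Omega\setminus B(0,\theta|x|)$. This proves (3) for $|x|<R/L^2$.

Finally, fix $x_1\in\Omega$ with $|x_1|<R/L^2$. If $|x|\ge R/L^2$ and $|z|\ge\theta|x|$, then $|z|\ge\theta|x_1|$, so $\rho(x)\le1\le C_\theta\rho(z)/\rho(x_1)$. Enlarging $C_\theta$ finishes the proof. ∎

## 3. Fine regularity implies both integral conditions

Write $\|f\|=(\int_\Omega f^2V\,dx)^{1/2}$. Inequality (1) has the familiar dual form
$$\|G(Vf)\|\le A\|f\|\qquad\text{for Borel }f\ge0.\tag{5}$$
To check it, first let $f$ be bounded with compact support in $\Omega$. Then $w=G(Vf)$ belongs to $H_0^1(\Omega)$, and
$$\|w\|^2\le A\int_\Omega|\nabla w|^2\,dx=A\int_\Omega Vfw\,dx\le A\|f\|\,\|w\|.$$
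Monotone convergence gives the general case.

**(i)⇒(ii′).** Let $u$ be a solution with $0<u\le h$. The function $h-u$ is nonnegative and superharmonic, with $-\Delta(h-u)=Vu$. By the Riesz decomposition, $h-u=G(Vu)+k$, where $k$ is harmonic and $0\le k<h$. By (M), $k=bh$ for some $b\in[0,1)$. Replacing $u$ by $u/(1-b)$, we obtain
$$h=u+G(Vu).$$
In particular we still have $u\le h$, so $u$ vanishes on $\partial\Omega\setminus\{0\}$. Evaluating at $x_0$ gives $\int_\Omega gVu\,dx\le1$. This proves (ii′).

**(i)⇒(iii).** Keep this $u$. Since $gVu$ is integrable, we can fix $\theta\in(0,\theta_0]$ so small that
$$C_0\int_{\Omega\cap B(0,\theta d)}gVu\,dz\le\tfrac12 .$$
Split the integral $G(Vu)(x)$ at $|z|=\theta|x|$. By (2), the part over $|z|<\theta|x|$ is at most $\frac12h(x)$. Hence, for every $x\in\Omega$,
$$\tfrac12h(x)\le u(x)+\int_{\Omega\cap\{|z|\ge\theta|x|\}}G(x,z)V(z)u(z)\,dz.$$
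Multiply by $\sqrt{\rho(x)}$ and use (3). With $f=\sqrt\rho\,u$, this gives
$$\boxed{\ \tfrac12\sqrt\rho\,h\le f+\sqrt{C_\theta}\;G(Vf).\ }\tag{6}$$
Since $\rho u\le\rho h\le g$, we have $\|f\|^2\le\int_\Omega gVu\,dx\le1$. Taking norms in (6) and using (5),
$$\int_\Omega\min(g,h)\,Vh\,dx=\|\sqrt\rho\,h\|^2\le4\bigl(1+A\sqrt{C_\theta}\bigr)^2<\infty.$$

Let $B\subset\Omega$ be a closed ball centred at $x_0$. By the maximum principle, $g\le Ch$ on $\Omega\setminus B$ for some $C\ge1$. Thus $g\le C\min(g,h)$ there, and $gVh$ is integrable on $\Omega\setminus B$. On $B$, the function $Vh$ is bounded and $g$ is integrable. This proves (iii). ∎

## 4. The converse implications

These do not need (1). The arguments are variants of those in [4, §4].

**(iii)⇒(i).** Exhaust $\Omega$ by an increasing sequence of smooth domains $D_n\Subset\Omega$. Let $u_n$ solve $\Delta u_n=Vu_n$ in $D_n$, with $u_n=h$ on $\partial D_n$. The maximum principle gives $0\le u_{n+1}\le u_n\le h$ in $D_n$. Moreover, if $G_{D_n}$ is the Green operator of $D_n$, then
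$$h-u_n=G_{D_n}(Vu_n)\le G(Vh).$$
So $u=\lim u_n$ is a nonnegative solution with $h-G(Vh)\le u\le h$. By (iii), $G(Vh)$ is finite at $x_0$, so it cannot majorize the positive harmonic function $h$. Hence $u\not\equiv0$, and $u>0$ by the strong maximum principle.

**(ii′)⇒(i).** By (ii′), $G(Vv)$ is finite, so $H=v+G(Vv)$ is a harmonic majorant of the subharmonic function $v$. For small $r>0$, let $v_r$ be the Perron solution of the Dirichlet problem for $\Delta$ in $\Omega\setminus\overline B(0,r)$, with boundary values $v$. Then $v\le v_r\le H$, and $v_r$ vanishes on $\partial\Omega\setminus\overline B(0,r)$. Along some sequence $r\to0$, the functions $v_r$ converge locally uniformly to a harmonic function $w\ge v$.

Fix $\xi\in\partial\Omega\setminus\{0\}$, put $s=\min(r_0,|\xi|/2)$, and choose $q\in\Omega\cap B(\xi,\kappa s)$. For $r<s$, (BH) gives
$$v_r\le C_0\,\frac{H(q)}{g(q)}\,g\qquad\text{in }\Omega\cap B(\xi,\kappa s).$$
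The same bound holds for $w$, so $w$ vanishes at $\xi$. By (M), $w=ch$ for some $c>0$. Thus $v/c$ is a positive solution below $h$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 5. Sources of the ideas

Hardy's inequality is also an ingredient of Ancona's proof, where it is applied to reduced functions. The lemma of Section 2 is a variant of the known 3G, or generalized triangle, inequalities for Green functions (see Hansen [8]); I claim no novelty for it.

Frazier, Nazarov and Verbitsky [7] combined such inequalities with the $L^2$ bound (5), applied to the geometric mean of two Green functions. They did so to estimate the Neumann series for the operator $\Delta+V$, of the opposite sign, when $A<1$. No result of [4], [7] or [8] is used in the proof above.

The new step is the absorption leading to (6). Fine regularity makes $gVu\,dx$ a finite measure. Its mass near $y$ is then as small as we please, so the constant $A$ need not be small.
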